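\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dv}{div}

\title{A sharp nodal domain theorem for RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of Courant's nodal domain theorem on compact $\RCD(K,N)$ spaces: for $k\ge2$, an eigenfunction of the $k$-th eigenvalue has at most $2k-2$ nodal domains. For every $K<0$ and $N>6$, this bound is attained for each $k$. Thus Courant's bound $k$ fails from $k=3$ on, and it does so even on Ricci limit spaces. The examples are tori whose curvature is brought under control by a time change.
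\end{abstract}

\maketitle

\section{Introduction}

Much of classical spectral geometry has been carried over to $\RCD(K,N)$ spaces, the metric measure spaces with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense. We mention the work of Ambrosio, Honda and Tewodrose \cite{AHT} on Weyl's law, of Ambrosio, Honda, Portegies and Tewodrose \cite{AHPT} on embeddings by eigenfunctions, of Deng and Zhao \cite{DZ1,DZ2} on unique continuation, of De Ponti, Farinelli and Violo \cite{DFV} on nodal domains, and of Honda and Lu \cite{HL} on Gel'fand's inverse problem. See also the survey of Violo \cite{Violo}.

In this paper $N$ is always finite. On a compact $\RCD(K,N)$ space the Laplacian has Lipschitz eigenfunctions and a discrete spectrum, which we list with multiplicity as
\[
0=\lambda_1<\lambda_2\le\lambda_3\le\cdots.
\]

\begin{definition}[Nodal count]
The nodal domains of an eigenfunction $u$ are the connected components of $\{u\neq0\}$. We write $\nu(u)$ for their number.
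\end{definition}

On a closed Riemannian manifold, Courant's theorem \cite{Courant} says that $\nu(u)\le k$ for every eigenfunction $u$ of $\lambda_k$. Whether this holds on $\RCD$ spaces is recorded as an open problem in \cite[Introduction]{DFV}. We answer it in the negative and determine the bound that replaces it.

\begin{theorem}[Nodal domain bound]\label{th:bound}
Let $X$ be a compact $\RCD(K,N)$ space, and let $u$ be an eigenfunction of $\lambda_k$ with $k\ge2$. Then
\[
\nu(u)\le 2k-2.
\]
Moreover, if $\nu(u)=k+r$ with $r\ge1$, then $u$ is a sum of at least $r+1$ eigenfunctions of $\lambda_k$, no two of which are non-zero at the same point.
\end{theorem}

In particular, every eigenfunction of $\lambda_2$ has exactly two nodal domains. The pointwise bound available before was $\nu(u)\le k+\mathrm{mult}(\lambda_k)-1$, which Keller and Schwarz \cite{KS} proved for general positivity preserving forms. At that level of generality no bound in terms of $k$ alone exists: on a metric star with $r$ equal edges, a second eigenfunction can have $r$ nodal domains. For non-collapsed $\RCD$ spaces, the Pleijel theorem of \cite{DFV} gives Courant's bound for all $k$ beyond a threshold depending on the space. For $N\le 2$, Courant's bound follows from the unique continuation theorems of \cite{DZ1,DZ2}.

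The number $2k-2$ first appeared in the work of Alessandrini \cite{Ale}, as a bound for divergence form operators with H\"older coefficients on Euclidean domains. We keep his idea of grouping nodal domains into clusters with at least two members. The regularity of the coefficients, which has no counterpart on an $\RCD$ space, is replaced by the Sobolev regularity of $|\nabla u|$.

Our second result shows that Theorem \ref{th:bound} cannot be improved.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $K<0$, $N>6$ and $k\ge2$. There is a compact $\RCD(K,N)$ space carrying an eigenfunction $u$ of $\lambda_k$ with
\[
\nu(u)=2k-2.
\]
The space is a six-dimensional torus with a H\"older continuous Riemannian metric and a H\"older continuous positive density. If $N\ge8$ is an integer, it is a measured Gromov--Hausdorff limit of closed $N$-dimensional Riemannian manifolds with $\Ric\ge K$ and normalized volume.
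\end{theorem}

So a third eigenfunction can have four nodal domains, and Courant's theorem does not pass to limits under a lower Ricci bound. The examples also show that $2k-2$ is optimal for operators with H\"older coefficients on the six-dimensional torus. They are collapsed, and we do not decide whether the bound $k$ holds for non-collapsed spaces, for $K\ge0$, or for $2<N\le6$.

The main tool behind Theorem \ref{th:sharp} is the time change used by Bormann and Tewodrose \cite{BT}, following Carron, Mondello and Tewodrose \cite{CMT}. One solves a Schr\"odinger equation whose potential is the curvature defect and takes a power of the solution as a conformal factor. This turns a Dynkin bound into a pointwise Bakry--\'Emery bound. In those papers the new space serves to prove estimates on the given one. Here the new space is the goal, and only the interior part of their construction is needed. A time change leaves the Dirichlet energy unchanged. We may therefore design an elliptic operator with very negative curvature, as long as that curvature has a small Green potential; see Theorem \ref{th:curvature}.

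By the last part of Theorem \ref{th:bound}, any example must have eigenfunctions that vanish on open sets. This is not enough, since they must also lie low in the spectrum. We build a cell whose \emph{first} non-constant Neumann eigenfunction vanishes near the boundary, and place $k-1$ such cells in a ring. To cut the eigenfunction off, we use the scheme of Pli\'s \cite{Plis} and Miller \cite{Miller}, in which a solution is handed on between modes of increasing frequency; see also Filonov \cite{Filonov} and Krymskii, Logunov and Pagano \cite{KLP}. In that scheme the coefficients change across whole slabs, which costs too much curvature. We change them only in thin tubes that act as waveguides.

We end with some further related work. Transformation rules for curvature under time change are due to Sturm \cite{Sturm} and Han and Sturm \cite{HS}. Coefficients concentrated on sparse sets appear in the counterexamples of Koch and Tataru \cite{KT}. Hupp, Naber and Wang \cite{HNW} use a collapsed warping factor to absorb negative curvature. Controlling the bottom of the spectrum by degenerating the coefficients goes back to Colin de Verdi\`ere \cite{CdV}.

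\section{Preliminaries}

All Laplacians are non-negative operators.

\subsection{RCD spaces.} Let $(X,d,\meas)$ be a compact $\RCD(K,N)$ space with full support and more than one point. We use the following standard facts, for which we refer to \cite{GP,EKS,CM,AHPT}.

The space $X$ is geodesic. The Hilbert space $W^{1,2}(X)$ embeds compactly in $L^2$, and Lipschitz functions are dense in it. Gradients obey the Leibniz and chain rules, and they are local: $|\nabla(f-g)|=0$ a.e.\ on $\{f=g\}$. Eigenfunctions are Lipschitz. The $\RCD(K,N)$ condition is closed under measured Gromov--Hausdorff convergence, and it holds on every closed weighted manifold whose Bakry--\'Emery tensor satisfies $\Ric_N\ge K$.

\begin{lemma}\label{lem:kato}
If $u$ is an eigenfunction, then $|\nabla u|\in W^{1,2}(X)$.
\end{lemma}

\begin{proof}
The function $u$ is bounded and Lipschitz, and $\Delta u\in W^{1,2}$. For such functions, Savar\'e \cite[Lemma 3.2 and Theorem 3.4]{Savare} proved that $G:=|\nabla u|^2$ lies in $W^{1,2}$ and that $|\nabla G|^2\le4\gamma G$ for some $\gamma\in L^1$. Hence $\sqrt{G+\eps}$ stays bounded in $W^{1,2}$ as $\eps\to0$.
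\end{proof}

\subsection{Conductivities.} On a flat torus, let $A$ be a continuous field of positive definite symmetric matrices and $m$ a positive continuous function. We write $X(A,m)$ for the torus endowed with the distance of the metric $mA^{-1}$ and with $m$ times Lebesgue measure. The slope of a Lipschitz function $f$ equals $m^{-1/2}\langle A\nabla f,\nabla f\rangle^{1/2}$ almost everywhere. So $W^{1,2}$ is the usual space $H^1$, and the Dirichlet energy is $\int\langle A\nabla f,\nabla f\rangle$. Here and below, integrals on tori are taken with respect to Lebesgue measure. The eigenfunctions of $X(A,m)$ are the non-zero weak solutions of
\[
-\dv(A\nabla u)=\lambda m u.
\]

\subsection{Time changes.} The time change of a Riemannian manifold $(M^n,g)$ by a smooth function $h$ is the weighted manifold $(M,e^{2h}g,e^{2h}\mu_g)$, where $\mu_g$ is the volume measure. The next lemma is the tensor form of \cite[Lemma 4.1]{BT}; see also \cite{CMT,Sturm}.

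\begin{lemma}\label{lem:rule}
For $N>n$, the Bakry--\'Emery tensor of the time change satisfies pointwise
\[
\Ric_N\ge\Big(-\Ric_-+\Delta_gh-\frac{(n-2)(N-2)}{N-n}\,|dh|_g^2\Big)g,
\]
where $\Ric_-$ is the negative part of the lowest Ricci eigenvalue of $g$.
\end{lemma}

\section{Schr\"odinger equations along thin tubes}\label{sec:tubes}

Fix $N>6$ and put $b:=8(N-2)/(N-6)>8$. With $\T=\R/2\pi\Z$, we work on the flat tori
\[
Z:=(\R/6\Z)\times\T^3\ni x=(t,y),\qquad M:=Z\times\T^2\ni(x,z_0,z_1),
\]
and take $t\in[-3,3]$. All objects below are even in $t$, and we describe them for $t\ge0$.

There are three parameters. The number $E\in(0,1]$ is an absolute constant, fixed in Section \ref{sec:eigen}. The number $\Lambda\ge1$ depends only on $N$ and is fixed in Section \ref{sec:curv}. The even integer $j_0$ is chosen last, as large as needed. Constants denoted by $C$ or $C_r$ do not depend on $j_0$ or on the index $j$. For $j\ge j_0$ set
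\[
t_j:=2-\frac1j,\qquad s_j:=j^{-4},\qquad \rho_j:=j^{-20},\qquad \omega_j:=j^{30},\qquad \eps_j:=\frac{100}{j}.
\]
Note that $\ell_j:=t_{j+1}-t_j\sim j^{-2}$ and $\omega_js_j=j^{26}$.

\subsection{The tubes.} Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $j>j_0$, choose smooth functions $\sigma_j,\tilde\sigma_j$ of $t$, with values in $[0,1]$ and $r$-th derivatives bounded by $C_rs_j^{-r}$, such that:
\begin{itemize}
\item $\sigma_j=1$ on $[t_j+s_j,t_{j+1}-s_j]$, and $\sigma_j$ is supported in $(t_j,t_{j+1})$;
\item $\tilde\sigma_j=1$ on $[t_j,t_{j+1}]$, and $\tilde\sigma_j$ is supported in $(t_j-s_j,t_{j+1}+s_j)$.
\end{itemize}
Let $\Gamma_j\subset\T^3$ be the cubic lattice of mesh $2\pi s_j$. It has $j^{12}$ points. Define on $Z$
\[
W_j:=\sigma_j(t)\sum_{\bar y\in\Gamma_j}\eta\Big(\frac{|y-\bar y|}{\rho_j}\Big),\qquad
V_j:=\frac{\eps_j}{\rho_j^2}\,\tilde\sigma_j(t)\sum_{\bar y\in\Gamma_j}\eta\Big(\frac{|y-\bar y|}{2\rho_j}\Big).
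\]
The terms in each sum have disjoint supports, and $V_j=\eps_j\rho_j^{-2}$ on the support of $W_j$. Hence, with an absolute constant $C_0$,
\begin{equation}\label{eq:WV}
|\nabla^2(\eps_jW_j)|+|\nabla(\eps_jW_j)|^2\le C_0V_j.
\end{equation}
The functions $\eps_jW_j$ will perturb the conductivity, and the $V_j$ will dominate the resulting curvature.

\subsection{The gauge.} Let $\psi_j:=(\Delta_Z+1)^{-1}V_j\ge0$. For $l>j_0$ put
\[
V^l:=\sum_{j_0<j\le l}V_j,\qquad \varphi^l:=1+\Lambda\sum_{j_0<j\le l}\psi_j,\qquad \varphi:=\lim_{l\to\infty}\varphi^l.
\]

\begin{proposition}\label{prop:gauge}
For $j_0$ large, the following holds.
\begin{enumerate}[(i)]
\item We have $1\le\varphi^l\le\varphi\le2$, $\varphi-\varphi^l\le C/l$ and $|\nabla\varphi^l|\le Cl^{20}$.
\item Each $\varphi^l$ is smooth and satisfies the Schr\"odinger inequality
\[
\Delta_Z\varphi^l-\tfrac{\Lambda}{2}V^l\varphi^l\ge-\varphi^l.
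\]
\item The convergence $\varphi^l\to\varphi$ is locally smooth on $\{|t|\ne2\}$. For all $r$ and $j\ge j_0$, we have $|\nabla^r\varphi|\le C_r\rho_j^{-r}$ on $\{|t|\le t_{j+2}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\dim Z=4$, the kernel of $(\Delta_Z+1)^{-1}$ is positive and at most $C\,\mathrm{dist}^{-2}$. Integrating first in $t$, we see that the tubes around $\bar y\in\Gamma_j$ contribute to $\psi_j(t,y)$ at most
\[
C\frac{\eps_j}{\rho_j^2}\int_{|y'-\bar y|\le6\rho_j}\frac{dy'}{|y-y'|}\le\frac{C\eps_j\rho_j}{\max(\rho_j,|y-\bar y|)}.
\]
If $|t|\notin[t_{j-1},t_{j+2}]$, then $t$ is at distance at least $s_j$ from the support of $\tilde\sigma_j$, and the contribution is also at most $C\eps_j\rho_j/s_j$. At most one $\bar y$ satisfies $|y-\bar y|<s_j$. As $j^{12}\eps_j\rho_j/s_j=100j^{-5}$, we get
\[
\psi_j\le C\eps_j\mathbf 1_{\{t_{j-1}\le|t|\le t_{j+2}\}}+Cj^{-5}.
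\]
Each point lies in at most four of these slabs, so
\begin{equation}\label{eq:dynkin}
\sum_{j>l}\psi_j\le\frac Cl\qquad\text{for all }l\ge j_0.
\end{equation}
This gives the first two claims in (i). Elliptic estimates on balls of radius $\rho_j$ give $|\nabla\psi_j|\le C\eps_j/\rho_j\le Cj^{19}$, and the third claim follows.

For (ii), combine $\Delta_Z\varphi^l=\Lambda V^l-\varphi^l+1$ with $\varphi^l\le2$.

On a compact subset of $\{|t|\neq2\}$ only finitely many $V_i$ are non-zero. On $\{|t|\le t_{j+3}\}$ their sum has $r$-th derivatives bounded by $C_r\rho_j^{-2-r}$. Interior elliptic estimates, at scale $\rho_j$ for the last claim, give (iii).
\end{proof}

\begin{remark}
Estimate \eqref{eq:dynkin} is a Dynkin bound for the potentials $V^l$, in the resolvent form of \cite[Lemma 2.2]{BT}. It relies on the tubes having codimension three, which is why $M$ has dimension six.
\end{remark}

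From now on
\[
m_0:=\varphi^{2/b},\qquad\text{so that } 1\le m_0\le2.
\]

\subsection{Guided solutions.} Define a slow and a fast decay rate by
\[
a_j^-:=\omega_j\sqrt{1-\eps_j}-1,\qquad a_j^+:=\omega_j-1,
\]
and write $a:=a_{j_0}^+$. Put $\Theta_{j_0}(t):=at$. For $j>j_0$, let $\Theta_j$ be the continuous function on $[t_j,t_{j+2}]$ that has slope $a_j^-$ on $[t_j,t_{j+1}]$, has slope $a_j^+$ on $[t_{j+1},t_{j+2}]$, and agrees with $\Theta_{j-1}$ at the midpoint of $[t_j,t_{j+1}]$.

Since $a_{j-1}^+-a_j^-=(20+o(1))j^{29}$, the difference $\Theta_{j-1}-\Theta_j$ increases on $[t_j,t_{j+1}]$ from $-(10+o(1))j^{27}$ to $(10+o(1))j^{27}$. Therefore
\begin{equation}\label{eq:gap}
\Theta_i(t_{j+1})\ge\Theta_j(t_{j+1})+j^{27}\qquad\text{whenever } i,j\ge j_0,\ |i-j|=1.
\end{equation}
We also have $\Theta_{j+1}\ge\Theta_j(t_{j+1})=\Theta_j(t_j)+a_j^-\ell_j$ for $j>j_0$, and $\Theta_{j_0+1}\ge a$. By induction,
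\begin{equation}\label{eq:decay}
\Theta_j\ge j\qquad\text{for } j>j_0.
\end{equation}

Let $\phi_{j_0}:=e^{-at}$. For $j>j_0$ set
\[
Q_j:=\omega_j^2(1-\eps_jW_j)-Em_0>0,
\]
and let $\phi_j$ solve the Dirichlet problem
\begin{equation}\label{eq:phij}
\begin{cases}
\Delta_Z\phi_j+Q_j\phi_j=0&\text{on }(t_j,t_{j+2})\times\T^3,\\
\phi_j=e^{-\Theta_j}&\text{on }\{t_j,t_{j+2}\}\times\T^3.
\end{cases}
\end{equation}
Part (iii) of the next lemma says that the thin tubes impose the slow rate on the whole slab.

\begin{lemma}\label{lem:modes}
For $j\ge j_0$, let $I_j:=\{|t-t_{j+1}|\le3s_j\}$. Then:
\begin{enumerate}[(i)]
\item $0<\phi_j\le e^{-\Theta_j}$;
\item $|\nabla^r\phi_j|\le C_r\omega_j^r\phi_j$ on $\{t_j+s_j\le t\le t_{j+2}-s_j\}$;
\item $\phi_j\ge\exp(-\Theta_j(t_{j+1})-Cj^{26})$ on $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three are clear for $j=j_0$, so let $j>j_0$.

\textbf{Step 1.} Since $Em_0\le2$, we have $Q_j\ge(a_j^-)^2$ everywhere and $Q_j\ge(a_j^+)^2$ for $t\ge t_{j+1}$. The derivative of $e^{-\Theta_j}$ jumps downwards at $t_{j+1}$. Hence $e^{-\Theta_j}$ is a weak supersolution of \eqref{eq:phij}. On the other hand, $Q_j\le\omega_j^2$, so $e^{-\omega_jt}$ is a subsolution. The comparison principle gives
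\begin{equation}\label{eq:barriers}
e^{-\Theta_j(t_j)-\omega_j(t-t_j)}\le\phi_j\le e^{-\Theta_j},
\end{equation}
which proves (i).

\textbf{Step 2.} By Proposition \ref{prop:gauge}(iii), $|\nabla^rQ_j|\le C_r\omega_j^{2+r}$. After a dilation by $\omega_j$, the equation has coefficients bounded in every $C^r$ norm. Harnack's inequality and the Schauder estimates on unit balls give (ii). These balls fit in the slab because $\omega_js_j\ge2$.

\textbf{Step 3.} Fix $\bar y\in\Gamma_j$ and consider the box
\[
\{t_j+s_j\le t\le t_{j+1}-s_j,\ |y_i-\bar y_i|\le\rho_j\text{ for }i=1,2,3\}.
\]
There $W_j=1$, so $Q_j\le\omega_j^2(1-\eps_j)$. Define $\kappa>0$ by $\kappa^2=\omega_j^2(1-\eps_j)+3\pi^2/(4\rho_j^2)$, and note that $\kappa\le a_j^-+Cj^{20}$. The function
\[
v:=\frac{\sinh(\kappa(t_{j+1}-s_j-t))}{\sinh(\kappa(\ell_j-2s_j))}\prod_{i=1}^3\cos\frac{\pi(y_i-\bar y_i)}{2\rho_j}
\]
is a subsolution in the box. It is at most $1$ on the face $t=t_j+s_j$ and vanishes on the other faces. By \eqref{eq:barriers} and comparison, $\phi_j\ge e^{-\Theta_j(t_j)-j^{26}}v$ in the box.

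Since $\kappa s_j\ge1$, we have $v(t_{j+1}-2s_j,\bar y)\ge\frac12e^{-\kappa\ell_j}$. As $\Theta_j(t_{j+1})=\Theta_j(t_j)+a_j^-\ell_j$, this yields
\[
\log\phi_j(t_{j+1}-2s_j,\bar y)\ge-\Theta_j(t_{j+1})-Cj^{26}.
\]
Every point of $I_j$ is within distance $Cs_j$ of such a point. By (ii), $|\nabla\log\phi_j|\le C\omega_j$ on $I_j$, and (iii) follows.
\end{proof}

\section{A localized second eigenfunction}\label{sec:eigen}

\subsection{Joining the modes.} Following Pli\'s and Miller, we absorb the error made by cutting off a small mode into a small change of conductivity. For a vector field $\xi$ we write $\xi^2:=\xi\otimes\xi$.

\begin{lemma}\label{lem:absorb}
Let $F>0$, $G$ and $f$ be smooth functions of $x$. Let $\theta=nz_i$ and $\theta'=n'z_{1-i}$, with $i\in\{0,1\}$ and positive integers $n,n'$. Put $\partial_\theta=\partial_{z_i}/n$ and $\partial_{\theta'}=\partial_{z_{1-i}}/n'$. Then the symmetric matrix field
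\[
B:=\frac fF\Big[\Big(\frac{2G}{F}\sin^2\theta'-\cos\theta\cos\theta'\Big)\partial_\theta^2-2\sin\theta\sin\theta'\,(\partial_\theta\otimes\partial_{\theta'}+\partial_{\theta'}\otimes\partial_\theta)\Big]
\]
satisfies $\dv\big(B\nabla(F\cos\theta+G\cos\theta')\big)=f\cos\theta'$.
\end{lemma}

\begin{proof}
A direct computation gives
\[
B\nabla(F\cos\theta+G\cos\theta')=f\sin\theta\cos\theta\cos\theta'\,\partial_\theta+2f\sin^2\theta\sin\theta'\,\partial_{\theta'}.
\]
The divergence of this field is $f(\cos2\theta+2\sin^2\theta)\cos\theta'=f\cos\theta'$.
\end{proof}

Let $[j]\in\{0,1\}$ denote the parity of $j$.

\begin{proposition}\label{prop:tail}
There are a continuous symmetric matrix field $A_0\ge\frac12I$ on $M$, smooth on $\{|t|<2\}$, and a smooth function $u_0$ on $\{t\ne0\}$, with the following properties.
\begin{enumerate}[(i)]
\item $-\dv(A_0\nabla u_0)=Em_0u_0$ weakly on $\{t\neq0\}$, and $u_0=0$ for $|t|\ge2$.
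\item For $|t|\le t_{j_0+1}$, we have $u_0=e^{-a|t|}\cos z_0$ and $A_0=\mathrm{diag}(1,1,1,1,a^2+Em_0,1)$.
\item For $|t|\ge t_{j_0+2}$,
\[
A_0=I+\sum_{j>j_0}\big(B_j-\eps_jW_j\,\partial_{z_{[j]}}^2\big).
\]
Here $B_j$ is smooth, has entries only in the $z$ directions, is supported in $I_j$ and its mirror image, and satisfies $\|B_j\|_{C^2}\le1/j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\zeta(t)\in[0,1]$ be smooth, equal to $1$ on $[0,t_{j_0+2}-s_{j_0}]$ and to $0$ for $t\ge t_{j_0+2}$. Define the diagonal field
\[
D:=I-\sum_{j>j_0}\eps_jW_j\,\partial_{z_{[j]}}^2+\zeta\,(a^2+Em_0-1)\,\partial_{z_0}^2.
\]
Put $\theta_{j_0}:=z_0$, and $\theta_j:=\omega_jz_{[j]}$ for $j>j_0$.

The function $\phi_j\cos\theta_j$ does not depend on $z_{[j+1]}$, so it is not affected by the tubes of the other parity. For $j>j_0$, the $z_{[j]}$-entry of $D$ on $[t_j,t_{j+2}]$ is $1-\eps_jW_j$. By \eqref{eq:phij}, on this slab we have
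\begin{equation}\label{eq:mode}
-\dv\big(D\nabla(\phi_j\cos\theta_j)\big)=Em_0\,\phi_j\cos\theta_j.
\end{equation}
For $j=j_0$, equation \eqref{eq:mode} holds for $0<t\le t_{j_0+2}-s_{j_0}$, by the choice of the $z_0$-entry.

\textbf{Step 2.} For $j>j_0$, choose a cut-off $\chi_j(t)$ supported in $[t_j+s_j,t_{j+2}-s_j]$ and equal to $1$ on $[t_j+2s_j,t_{j+2}-2s_j]$, with $r$-th derivatives bounded by $C_rs_j^{-r}$. Choose $\chi_{j_0}$ in the same way at the right end, but equal to $1$ on $[0,t_{j_0+2}-2s_{j_0}]$. Set
\[
u_0:=\sum_{j\ge j_0}\chi_j\phi_j\cos\theta_j.
\]
At most two terms are non-zero at any point. By Lemma \ref{lem:modes} and \eqref{eq:decay}, the $r$-th derivatives of the $j$-th term are at most $C_rj^{30r}e^{-j}$ for $j>j_0$. So $u_0$ is smooth across $t=2$ and vanishes for $t\ge2$.

\textbf{Step 3.} By \eqref{eq:mode}, the equation with conductivity $D$ can fail only on the transition slabs of the cut-offs. Each such slab belongs to some $\chi_i$ and lies in some $I_j$ with $|i-j|=1$. Near it only the modes $i$ and $j$ are present, and $\chi_j=1$. There
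\[
-\dv(D\nabla u_0)-Em_0u_0=f\cos\theta_i,\qquad f:=-\chi_i''\phi_i-2\chi_i'\,\partial_t\phi_i.
\]
Apply Lemma \ref{lem:absorb} with $F=\phi_j$, $G=\chi_i\phi_i$, $\theta=\theta_j$ and $\theta'=\theta_i$. The resulting field $B$ is supported in the transition slab, and the equation holds there with conductivity $D+B$.

By \eqref{eq:gap} and Lemma \ref{lem:modes}(i) and (iii), on this slab
\[
\phi_i/\phi_j\le\exp(-j^{27}+Cj^{26}).
\]
By Lemma \ref{lem:modes}(ii), each derivative of $f/F$, $G/F$ or the trigonometric factors costs at most a fixed power of $j$. Hence
\[
\|B\|_{C^2}\le j^C\exp(-j^{27}+Cj^{26})\le\frac1{2j}.
\]

Let $B_j$ be the sum of the at most two corrections located in $I_j$, and put $A_0:=D+\sum_{j\ge j_0}B_j$. This field is continuous because $\eps_j\to0$, and it is at least $\frac12I$ for $j_0$ large. Properties (ii) and (iii) hold by construction. The equation in (i) holds classically for $|t|\neq0,2$. It holds weakly across $|t|=2$, since $A_0\nabla u_0$ is continuous and vanishes there.
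\end{proof}

\subsection{A heavy core.} We now modify the data on $\{|t|<1\}$ so that $E$ becomes the second eigenvalue. The model is a circle on which $\cos z$ has a simple eigenvalue. Put
\[
P(z):=4+\cos^2z,\qquad R(z):=2+3\cos^2z.
\]

\begin{lemma}\label{lem:circle}
We have $-(P(\cos z)')'=R\cos z$. There is $\delta>0$ such that
\[
\int_\T(Pf'^2-Rf^2)\ge\delta\int_\T f^2
\]
for all $f\in H^1(\T)$ with $\int Rf=\int Rf\cos z=0$.
\end{lemma}

\begin{proof}
The identity is a direct computation. The eigenvalue problem $-(Pf')'=\lambda Rf$ splits into even and odd functions, that is, into the Neumann and Dirichlet problems on $(0,\pi)$.

Since $\cos z$ has one zero in $(0,\pi)$, Sturm's theory shows that the Neumann eigenvalues are $0$, $1$, and numbers larger than $1$. Next, $-(P(\sin z)')'=(R+2)\sin z$ and $\sin z>0$ on $(0,\pi)$. So $\int Pf'^2\ge\int(R+2)f^2$ for odd $f$, and all Dirichlet eigenvalues exceed $1$. Thus the third eigenvalue on $\T$ is larger than $1$, which gives the claim.
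\end{proof}

Let $Y:=[-3,3]\times\T^5$ be the cell obtained by cutting $M$ along $\{t=3\}$. Fix smooth even functions $\alpha,\beta$ of $t$ with values in $[0,1]$. We require that $\alpha=1$ on $[-\frac12,\frac12]$, that $\alpha$ is supported in $(-1,1)$, and that $\beta\not\equiv0$ is supported in $(-\frac12,\frac12)$. By the Poincar\'e inequality, there is an absolute constant $E\in(0,1]$ such that
\begin{equation}\label{eq:E}
8E\int_Yf^2\le\int_Y\big(|\nabla f|^2+\beta f^2\big)\qquad\text{for all }f\in H^1(Y).
\end{equation}
This fixes $E$.

\begin{proposition}\label{prop:cell}
There are a continuous positive definite field $A$ and a positive continuous function $m$ on $M$ such that $A-A_0$ and $m-m_0$ are smooth and supported in $\{|t|<1\}$, and the following holds.
\begin{enumerate}[(i)]
\item There is a smooth sign-changing function $u$, vanishing for $|t|\ge2$, which solves $-\dv(A\nabla u)=Emu$ weakly on $M$.
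\item Every $f\in H^1(Y)$ with $\int_Ymf=0$ satisfies $\int_Y\langle A\nabla f,\nabla f\rangle\ge E\int_Ymf^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $L>0$, let
\[
\tau:=\min_{\phi\in H^1(\R)}\frac{\int_\R\big((1+L\alpha)\phi'^2+a^2\phi^2\big)}{\int_\R\beta\phi^2}>0.
\]
Testing with a fixed function equal to $1$ on $[-1,1]$ gives $\tau\le\tau_0$, with $\tau_0$ independent of $L$. The positive minimizer is unique up to scaling, smooth and even, and it solves
\begin{equation}\label{eq:profile}
-((1+L\alpha)\phi')'+a^2\phi=\tau\beta\phi.
\end{equation}
We normalize it so that $\phi=e^{-a|t|}$ for $|t|\ge1$.

Let $\Pi$ be the orthogonal projection onto the five directions other than $z_0$. For $L'>0$ define
\[
A:=A_0+L\alpha\,\Pi+L'\beta P(z_0)\,\partial_{z_0}^2,\qquad m:=m_0+\frac{\beta}{E}\big(\tau+L'R(z_0)\big).
\]
Let $u:=\phi(t)\cos z_0$ for $|t|\le1$, and $u:=u_0$ elsewhere. Then (i) follows from Proposition \ref{prop:tail}, equation \eqref{eq:profile} and the identity in Lemma \ref{lem:circle}.

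\textbf{Step 2.} Consider on $H^1(Y)$ the form
\[
\mathcal Q(f):=\int_Y\big(\langle A\nabla f,\nabla f\rangle-Emf^2\big).
\]
Since $A_0\ge\frac12I$, $m_0\le2$ and $\tau\le\tau_0$, inequality \eqref{eq:E} gives
\[
\mathcal Q(f)\ge\int_Y\Big(\tfrac14|\nabla f|^2+L\alpha|\Pi\nabla f|^2+L'\beta\big(P(\partial_{z_0}f)^2-Rf^2\big)-(\tau_0+1)\beta f^2\Big).
\]

Write $f=\bar f+w$, where $\bar f(z_0)$ is the average of $f$ over $(t,y,z_1)$ with weight $\beta$. The terms containing $\beta$ split into a part in $\bar f$ and a part in $w$, with no cross terms. The Poincar\'e inequality on $[-\frac12,\frac12]\times\T^4$ gives
\[
\int_Y\beta w^2\le C_P\int_Y\alpha|\Pi\nabla f|^2
\]
with an absolute constant $C_P$.

Suppose that $\int R\bar f=\int R\bar f\cos z_0=0$. By Lemma \ref{lem:circle} and $R\le5$,
\[
\mathcal Q(f)\ge\frac14\int_Y|\nabla f|^2+(L'\delta-\tau_0-1)\int_Y\beta\bar f^2+\Big(\frac L{C_P}-5L'-\tau_0-1\Big)\int_Y\beta w^2.
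\]
Choose $L'$, and then $L$, so that both coefficients are positive. Then $\mathcal Q$ is positive definite on a subspace of codimension two.

It follows that the Neumann problem for $(A,m)$ on $Y$ has at most two eigenvalues in $[0,E]$, counted with multiplicity. The constants and $u$ provide the eigenvalues $0$ and $E$. So $E$ is the second Neumann eigenvalue, which is (ii).
\end{proof}

\section{Curvature bound via time change}\label{sec:curv}

We now show that the density $m_0=\varphi^{2/b}$ compensates for the negative curvature of the tubes.

\begin{theorem}\label{th:curvature}
The constant $\Lambda$ can be chosen so that the following holds. There are $K_0<0$ and smooth pairs $(A^l,m^l)$ converging uniformly to $(A,m)$ such that each weighted manifold $X(A^l,m^l)$ satisfies $\Ric_N\ge K_0$. Moreover, $A$ and $m$ are H\"older continuous.
\end{theorem}

\begin{proof}
For $l\ge j_0+2$, set
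\[
A^l:=A-\sum_{j>l}\big(B_j-\eps_jW_j\,\partial_{z_{[j]}}^2\big),\qquad m^l:=m-m_0+(\varphi^l)^{2/b}.
\]
These are smooth. By Propositions \ref{prop:gauge} and \ref{prop:tail}, they differ from $A$ and $m$ by $O(1/l)$, and their gradients are $O(l^{20})$. To compare values at two nearby points at distance $d$, take $l$ of order $d^{-1/21}$. This shows that $A$ and $m$ are H\"older continuous with exponent $1/21$.

\textbf{Step 1.} Near the compact set $\{|t|\le t_{j_0+2}\}$, we have $A^l=A$, and $m^l\to m$ smoothly by Proposition \ref{prop:gauge}(iii). So $\Ric_N$ is bounded from below there, uniformly in $l$.

\textbf{Step 2.} On $\{|t|>t_{j_0+2}\}$ we have $m^l=(\varphi^l)^{2/b}$. There $A^l$ is block diagonal, its $x$-block is the identity, and $|A^l-I|\le\frac12$. By \eqref{eq:WV} and Proposition \ref{prop:tail}(iii),
\begin{equation}\label{eq:A2}
|\nabla^2A^l|+|\nabla A^l|^2\le C_0'(V^l+1)
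\end{equation}
with an absolute constant $C_0'$. Put
\[
q:=(\det A^l)^{1/4}\in[\tfrac12,2],\qquad g:=q\,(A^l)^{-1}.
\]
The volume measure of $g$ has density $q$, and $\Delta_g=-q^{-1}\dv(A^l\nabla\,\cdot\,)$. Since $\varphi^l$ depends only on $x$, it follows that $\Delta_g\varphi^l=q^{-1}\Delta_Z\varphi^l$.

In this region, $X(A^l,m^l)$ is the time change of $g$ by
\[
h:=h_1-h_2,\qquad h_1:=\frac1b\log\varphi^l,\qquad h_2:=\frac12\log q.
\]
By \eqref{eq:A2}, there is a constant $C_1\ge1$, depending only on $N$, such that
\[
\Ric_-+|\Delta_gh_2|+b|dh_2|_g^2\le C_1(V^l+1).
\]
The chain rule and Proposition \ref{prop:gauge}(ii) give
\[
\Delta_gh_1-b|dh_1|_g^2=\frac{\Delta_Z\varphi^l}{bq\varphi^l}\ge\frac{\Lambda}{4b}V^l-1.
\]

For $n=6$, the coefficient of $|dh|_g^2$ in Lemma \ref{lem:rule} is $b/2$, and $\frac b2|dh|_g^2\le b|dh_1|_g^2+b|dh_2|_g^2$. Therefore
\[
\Ric_N\ge\Big(\frac{\Lambda}{4b}V^l-1-C_1(V^l+1)\Big)g.
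\]
We choose $\Lambda:=4bC_1$, so that the terms in $V^l$ cancel. Since $e^{-2h}=q/m^l\le2$, we obtain $\Ric_N\ge-2(C_1+1)e^{2h}g$. Together with Step 1, this proves the theorem.
\end{proof}

\section{Nodal domains}

\subsection{The upper bound.} Let $(X,d,\meas)$ be a compact $\RCD(K,N)$ space, and let $u$ be an eigenfunction with eigenvalue $\lambda>0$. Its nodal domains $\Omega_i$ are open, and $u$ vanishes on their boundaries. As $X$ is geodesic, the functions $u_i:=u\mathbf 1_{\Omega_i}$ are Lipschitz. Testing the equation against $u_i$ and using locality, we get
\begin{equation}\label{eq:rayleigh}
\int_X|\nabla w|^2\,d\meas=\lambda\int_Xw^2\,d\meas\qquad\text{for all }w\in S:=\mathrm{span}\{u_i\}.
\end{equation}
By the min-max principle, $\nu(u)=\dim S$ is finite and $\lambda_{\nu(u)}\le\lambda$. Let $S_0:=S\cap\ker(\Delta-\lambda)$.

\begin{lemma}\label{lem:split}
If $w=\sum_ic_iu_i$ belongs to $S_0$ and $c\in\R$, then $\sum_{i:\,c_i=c}u_i$ belongs to $S_0$.
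\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\Omega$ be a Borel set such that $f:=|\nabla u|\mathbf 1_\Omega$ lies in $W^{1,2}$. Let $\chi$ be Lipschitz, and put $\vartheta_\eps:=\min(1,f/\eps)$. Testing the equation against $\chi\vartheta_\eps$ gives
\[
\int_X\vartheta_\eps\langle\nabla u,\nabla\chi\rangle\,d\meas+\int_X\chi\langle\nabla u,\nabla\vartheta_\eps\rangle\,d\meas=\lambda\int_Xu\chi\vartheta_\eps\,d\meas.
\]
The gradient of $\vartheta_\eps$ vanishes a.e.\ outside $\{0<f<\eps\}$, and on this set $|\nabla u|=f<\eps$. So the second integral is at most $\|\chi\|_\infty\int_{\{0<f<\eps\}}|\nabla f|\,d\meas$ in absolute value, which tends to $0$ with $\eps$. In the limit,
\begin{equation}\label{eq:cut}
\int_\Omega\langle\nabla u,\nabla\chi\rangle\,d\meas=\lambda\int_{\Omega\cap\{|\nabla u|>0\}}u\chi\,d\meas.
\end{equation}

By Lemma \ref{lem:kato}, we may take $\Omega=X$. Comparing \eqref{eq:cut} with the equation for $u$ shows that $u=0$ a.e.\ on $\{|\nabla u|=0\}$. Hence the right-hand side of \eqref{eq:cut} always equals $\lambda\int_\Omega u\chi\,d\meas$.

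\textbf{Step 2.} Now let $\Omega$ be the union of the $\Omega_i$ with $c_i=c$, and put $v:=w-cu\in S_0$. By locality, $|\nabla v|=|c_i-c|\,|\nabla u|$ a.e.\ on $\Omega_i$, and $|\nabla u|=0$ a.e.\ on $\{u=0\}$. Choose $T>0$ with $T|c_i-c|\ge1$ whenever $c_i\ne c$. Then
\[
|\nabla u|\mathbf 1_\Omega=\big(|\nabla u|-T|\nabla v|\big)_+,
\]
and this function lies in $W^{1,2}$ by Lemma \ref{lem:kato}. Since $\nabla(u\mathbf 1_\Omega)=\mathbf 1_\Omega\nabla u$, Step 1 shows that $u\mathbf 1_\Omega\in\ker(\Delta-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Let $\lambda=\lambda_k$, and fix an orthonormal eigenbasis. By \eqref{eq:rayleigh}, an element of $S$ orthogonal to the first $k-1$ eigenfunctions lies in $\ker(\Delta-\lambda)$. Hence
\[
\dim S_0\ge\nu(u)-k+1.
\]

Call two indices $i,i'$ equivalent if $c_i=c_{i'}$ for every $\sum c_iu_i\in S_0$, and let $J$ be the number of classes. Clearly $\dim S_0\le J$. A real vector space is not a finite union of proper subspaces, so some element of $S_0$ has different coefficients on different classes. By Lemma \ref{lem:split}, the sum of the $u_i$ over any one class is an eigenfunction of $\lambda$.

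Such a sum has mean zero because $\lambda>0$, while each $u_i$ has constant sign. So every class has at least two members, and
\[
\nu(u)-k+1\le J\le\frac{\nu(u)}2.
\]
This gives $\nu(u)\le2k-2$. The $J$ sums over the classes provide the decomposition in the last assertion.
\end{proof}

\subsection{Sharpness.} It remains to assemble the cells.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $p:=k-1$. Lift $A$, $m$ and the function $u$ of Proposition \ref{prop:cell} to the $p$-fold cover $(\R/6p\Z)\times\T^5$ of $M$, and let $X$ be the resulting metric measure space.

\textbf{Step 1.} The lifts of the weighted manifolds in Theorem \ref{th:curvature} satisfy $\Ric_N\ge K_0$. Their metrics and densities converge uniformly to those of $X$. So $X$ is an $\RCD(K_0,N)$ space with H\"older continuous metric and density. Multiplying the distance by a large constant turns the lower bound into any prescribed $K<0$, without changing the eigenfunctions or their order. We may also normalize the total mass.

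\textbf{Step 2.} The space $X$ is a union of $p$ copies of $Y$. The functions with zero mean on each copy form a subspace of codimension $p$. By Proposition \ref{prop:cell}(ii), their Rayleigh quotients are at least $E$. Thus $\lambda_{p+1}\ge E$.

The lift of $u$ is an eigenfunction with eigenvalue $E$. It vanishes near the boundary of each copy and changes sign inside it, so it has at least $2p$ nodal domains. By \eqref{eq:rayleigh} and the min-max principle, $\lambda_{2p}\le E$. Since $p+1\le2p$, we conclude that
\[
E=\lambda_{p+1}=\lambda_k,\qquad\nu(u)\ge2p=2k-2.
\]
Equality follows from Theorem \ref{th:bound}.

\textbf{Step 3.} Suppose that $d:=N-6\ge2$ is an integer. Write one of the smooth approximations from Step 1 as a metric $\bar g$ with measure $w\mu_{\bar g}$ and $\Ric_N\ge K$. Following Lott \cite{Lott}, consider on the product with $\mathbb S^d$ the metric
\[
\bar g+r^2w^{2/d}g_{\mathbb S^d}.
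\]
Its Ricci tensor equals $\Ric_N$ on horizontal vectors and has no mixed terms. On vertical unit vectors it tends uniformly to $+\infty$ as $r\to0$. So $\Ric\ge K$ for small $r$. As $r\to0$, these closed $N$-manifolds with normalized volume converge to the normalized weighted manifold. A diagonal sequence converges to $X$.
\end{proof}

\end{document}
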